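# A Short Proof of Succinct I/O-Efficient Path Traversal in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillabaugh, He, Maheshwari and Zeh showed that a bounded-degree planar graph on $N$ vertices with $q$-bit keys can be stored in $Nq+O(N)+o(Nq)$ bits so that any path of length $K$ can be traversed in $O(K/\lg B)$ I/Os, where $B$ is the block size. We give a short proof of this theorem under the same assumptions. The data structure consists of three arrays over a single numbering of the vertices, and the only outside result used is the planar separator theorem. The same proof applies to the dual graphs of well-shaped tetrahedral meshes.

## 1 Introduction

A graph stored on disk should occupy little space, and it should be possible to walk through it without reading a new block at every step. These goals compete. A walk may leave a vertex in any direction, so layouts that make every walk cheap store some vertices several times, whereas a succinct representation has almost no room for copies.

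Dillabaugh's thesis [6] shows that both goals can be met for planar graphs of bounded degree. This is the main result on graph traversal in the thesis (Section 4.4), obtained jointly with He, Maheshwari and Zeh [7], and it is the theorem that we reprove. The results of the thesis on trees and on point location are not treated here.

### 1.1 Background

Nodine, Goodrich and Vitter [13] introduced the problem of assigning vertices to blocks, with duplication, so that arbitrary paths can be followed cheaply. For bounded-degree planar graphs, Agarwal et al. [1] achieved $O(K/\lg B)$ I/Os with $O(N)$ words. They cut the graph into block-sized regions and stored a small neighbourhood around every boundary vertex.

The proof in [6] makes this scheme succinct. It applies Frederickson's partition [9] at two levels and gives each vertex three kinds of label. It converts between the labels using compressed rank/select dictionaries [14], and it encodes the subregions and two kinds of neighbourhood with the planar graph representation of Chiang, Lin and Lu [5]. The second level is needed because $B$ may be as small as $\lg N$, in which case the duplicated vertices cannot all afford labels of $\lg N$ bits.

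A different approach to saving space is due to Blandford, Blelloch and Kash [4]. They number the vertices by recursive separation and store each neighbour as a difference of two numbers, which takes $O(N)$ bits in total. Gavenčiak and Tětek [10] brought this representation to external memory. They use $Nq+O(N\lg(q+2))$ bits and bound the expected cost of a random walk, rather than the cost of every walk. Bender et al. [3] used separator orderings to lay out meshes for I/O-efficient updates.

### 1.2 Our Contributions

1. In Section 3 we prove the theorem of [6, 7], with the explicit space bound $Nq+O(N)+O(Nq/B^{1/25})$. The proof uses no regions, label conversions, rank/select dictionaries or succinct graph encodings.
2. In Section 4 we observe that the same structure represents the dual graph of a well-shaped tetrahedral mesh. The representation of such meshes in [6, Chapter 5] is not succinct.

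The numbering and the difference coding come from [4], and storing copies of neighbourhoods comes from [1, 13]. Our contribution is the way they are combined. A vertex stores a copy of a nearby vertex only when their numbers are far apart. This can happen only close to an edge whose ends have very different numbers, and one estimate on such edges (Lemma 2) pays for both the graph and all the copies.

## 2 Preliminaries

**Model.** We use the external memory model [2] with the assumptions of [6]:

- A word has $w=\Theta(\lg N)$ bits, and one I/O transfers a block of $B=\Omega(\lg N)$ words.
- Internal memory holds $M\ge 2B$ words, and only I/Os are counted.
- The graph $G$ is simple and has maximum degree at most a constant $d\ge2$. Each vertex carries a key of $q=O(\lg N)$ bits.

Hidden constants may depend on $d$ and on the constants above. Since all bounds are asymptotic, we assume that $N$, and therefore $B$, is sufficiently large.

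**Path traversal.** The data structure assigns distinct labels to the vertices. A traversal begins with the label of an arbitrary vertex $x_0$. At $x_i$, the structure must supply the labels and keys of $x_i$ and of all its neighbours. The user then stops or chooses a neighbour as $x_{i+1}$. The path $x_0,\dots,x_K$ is not known in advance and may repeat vertices.

**Integer codes.** For an integer $z$, let $\langle z\rangle$ be a sign bit, followed by $\lfloor\lg(|z|+1)\rfloor$ zeros, followed by $|z|+1$ in binary. This is a signed form of Elias's code [8]. It has $O(\lg(|z|+2))$ bits and is self-delimiting, meaning that a left-to-right scan recognizes where it ends.

**Separators.** We use the following theorem of Lipton and Tarjan.

**Lemma 1 ([11]).** *The vertices of a planar graph on $n\ge1$ vertices can be partitioned into sets $X$, $Y$ and $S$ such that no edge joins $X$ to $Y$, $|X|,|Y|\le 2n/3$, and $|S|\le\sqrt{8n}$.*

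## 3 Succinct Representation of Bounded-Degree Planar Graphs

Let $G$ be planar. We label its vertices in Section 3.1, define the data structure and bound its size in Section 3.2, and describe the traversal in Section 3.3.

### 3.1 Graph Labeling

We label the vertices $0,\dots,N-1$ and identify each vertex with its label. The *span* $\sigma(v)$ of a vertex $v$ is the least integer $s\ge2$ such that $|u-v|\le s$ for every neighbour $u$ of $v$.

The next lemma uses the recursion of [4]. There it bounds a sum of logarithms, while we need a sum of small powers.

**Lemma 2.** *The vertices of $G$ can be labeled so that $\sum_v\sigma(v)^{1/4}=O(N)$.*

*Proof.* To label an induced subgraph on $n\ge1$ vertices with an interval of $n$ integers, split it by Lemma 1. Give the first $|S|$ integers to $S$. Label $X$ recursively with the next $|X|$ integers, and $Y$ with the remaining $|Y|$.

The two ends of an edge stay in the same recursive call until some call puts one of them in its set $S$. Assign the edge to that call. A call on $n$ vertices is assigned at most $d|S|=O(n^{1/2})$ edges $uv$, each with $|u-v|<n$. These edges contribute $O(n^{3/4})$ to the sum
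$$\Phi=\sum_{uv\in E(G)}|u-v|^{1/4}.$$
Spread this contribution evenly, so that each vertex of the call receives $O(n^{-1/4})$.

The calls containing a given vertex, listed from last to first, have sizes at least $1,\,3/2,\,(3/2)^2,\dots$. The vertex therefore receives $O\big(\sum_{i\ge0}(2/3)^{i/4}\big)=O(1)$ in total. Hence $\Phi=O(N)$, and $\sum_v\sigma(v)^{1/4}\le 2N+2\Phi=O(N)$. ∎

### 3.2 Data Structures

Fix the labeling of Lemma 2, and set
$$\alpha=B^{1/25},\qquad t=\lfloor\log_d\alpha\rfloor-1,\qquad b=\lfloor cB\rfloor,$$
where $c>0$ is a small constant chosen in Lemma 5. Since $B$ is large, we have $1\le t\le\alpha$, $t=\Theta(\lg B)$ and $b\ge t\sqrt B$.

Let $\Gamma(v)$ be the set of vertices at distance at most $t$ from $v$ in $G$. Then
$$|\Gamma(v)|\le 1+d+\dots+d^t<d^{t+1}\le\alpha.$$

We associate three bit strings with each vertex $v$.

- The *record* $R(v)$ consists of the key of $v$, then $\langle\deg v\rangle$, then $\langle u-v\rangle$ for each neighbour $u$. It has $q+O(\lg\sigma(v))$ bits.
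- The *far list* $F(v)$ is the concatenation of the items $\langle u-v\rangle R(u)$ over all $u\in\Gamma(v)$ with $|u-v|>b$. Let $f(v)$ be its length in bits, which may be zero.
- The *entry* $E(v)$ is $R(v)\langle f(v)\rangle$.

The data structure consists of three arrays:

1. the entries $E(0)E(1)\cdots E(N-1)$, without gaps;
2. the far lists $F(0)F(1)\cdots F(N-1)$, without gaps;
3. a *directory* that has one fixed-width row for each multiple $g$ of $b$ with $0\le g<N$, giving the bit positions at which $E(g)$ and $F(g)$ begin.

Records and entries are self-delimiting. A record has $O(\lg N)$ bits, so $f(v)=O(\min(\alpha,N)\lg N)$. It follows that an entry and a directory row also have $O(\lg N)$ bits. The constants in these bounds do not depend on $c$.

**Space analysis.** The main step is to show that the far lists are short in total.

**Lemma 3.** $\sum_v f(v)=O((q+1)N/\alpha)$.

*Proof.* Suppose that $F(v)$ is not empty. Let $z$ be a vertex of largest span in $\Gamma(v)$, and put $s=\sigma(z)$. A shortest path from $v$ to any $u\in\Gamma(v)$ stays in $\Gamma(v)$ and has at most $t$ edges, so
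$$|u-v|\le ts\qquad\text{for all }u\in\Gamma(v).$$
Some $u\in\Gamma(v)$ has $|u-v|>b\ge t\sqrt B$, and therefore $s>\sqrt B$. This has two consequences.

First, $t<s$, so every item of $F(v)$ has $q+O(\lg s)$ bits. Second, $\alpha^3<s^{6/25}$, and since $6/25<1/4$ we get $\alpha^3\lg s=O(s^{1/4})$. As $F(v)$ has at most $\alpha$ items,
$$f(v)=O\big(\alpha(q+1)\lg s\big)=O\!\left(\frac{q+1}{\alpha^2}\,\sigma(z)^{1/4}\right).$$

Charge $f(v)$ to $z$. A vertex $z$ can be charged only by vertices $v\in\Gamma(z)$, and there are at most $\alpha$ of these. By Lemma 2,
$$\sum_v f(v)=O\!\left(\frac{q+1}{\alpha}\sum_z\sigma(z)^{1/4}\right)=O\!\left(\frac{(q+1)N}{\alpha}\right).\qquad∎$$

**Lemma 4.** *The three arrays occupy $Nq+O(N)+O(Nq/\alpha)$ bits.*

*Proof.* The records in the first array take $Nq+O\big(\sum_v\lg\sigma(v)\big)=Nq+O(N)$ bits, by Lemma 2. The codes $\langle f(v)\rangle$ and the far lists together take $O\big(N+\sum_v f(v)\big)=O(N+Nq/\alpha)$ bits, by Lemma 3. The directory takes $\lceil N/b\rceil\cdot O(\lg N)=O(N)$ bits, because $b=\Omega(\lg N)$. ∎

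### 3.3 Navigation

**Lemma 5.** *If $c$ is small enough, then for any given $v$ we can load, in $O(1)$ I/Os, data from which $R(u)$ can be read for every $u\in\Gamma(v)$ without further I/Os. Two blocks of internal memory suffice.*

*Proof.* Let $g$ be the largest multiple of $b$ that does not exceed $\max(0,v-b)$. We perform three reads.

1. Read the directory row of $g$.
2. Read the entries $E(g),\dots,E(\min(N-1,v+b))$. There are at most $3b$ of them, and they are consecutive.
3. Read $F(v)$. It has length $f(v)$ and begins $f(g)+\dots+f(v-1)$ bits after the start of $F(g)$. All of these numbers were obtained in the second read.

Now let $u\in\Gamma(v)$. If $|u-v|\le b$, then $R(u)$ is in the $(u-g+1)$st entry that was read. Otherwise $R(u)$ follows $\langle u-v\rangle$ in an item of $F(v)$. In either case a scan finds it.

The strings obtained in the last two reads have at most $C(b+\alpha)\lg N$ bits in total, for a constant $C$ independent of $c$. Since $w=\Theta(\lg N)$ and $\alpha=o(B)$, we can choose $c$ so that this is at most $Bw/2$. Each of the three reads then touches at most two disk blocks. One block of memory serves as the input buffer. The other holds the two strings and the $O(1)$ words needed to scan them. ∎

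**Theorem 6.** *Under the assumptions of Section 2, a bounded-degree planar graph on $N$ vertices with $q$-bit keys can be stored in*
$$Nq+O(N)+O(Nq/B^{1/25})\;=\;Nq+O(N)+o(Nq)$$
*bits so that any path of length $K$ can be traversed in $O(1+K/\lg B)$ I/Os.*

*Proof.* The space bound is Lemma 4, and $Nq/B^{1/25}=o(Nq)$ because $B=\Omega(\lg N)$.

To traverse a path, apply Lemma 5 on arriving at each of $x_0,x_t,x_{2t},\dots$, discarding the data loaded before. If $jt\le i<(j+1)t$, then $x_i$ is within distance $t-1$ of $x_{jt}$. Hence $x_i$ and all its neighbours lie in $\Gamma(x_{jt})$, and their records are in memory. The record of $x_i$ gives its key and the labels of its neighbours, and their records give their keys.

We apply Lemma 5 a total of $1+\lfloor K/t\rfloor$ times, and $t=\Theta(\lg B)$. ∎

The additive constant in the I/O bound is the cost of reading the first vertex, which is left implicit in [6].

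## 4 Well-Shaped Tetrahedral Meshes

A tetrahedral mesh is *well-shaped* if there is a constant $\rho$ such that, for every tetrahedron, the radius of the smallest enclosing ball is at most $\rho$ times the radius of the inscribed ball. Its *dual graph* has a vertex for each tetrahedron and an edge for each pair of tetrahedra that share a face, so its degree is at most $4$.

We replace Lemma 1 by a theorem of Miller, Teng, Thurston and Vavasis. For a ball $D$, let $\beta D$ denote the concentric ball whose radius is $\beta$ times as large.

**Lemma 7 ([12]).** *Fix $\beta\ge1$, and let $D_1,\dots,D_n$ be balls in $\mathbb R^3$ with disjoint interiors. Join $i$ and $j$ whenever $\beta D_i$ meets $D_j$ and $\beta D_j$ meets $D_i$. The vertices of this graph can be partitioned into sets $X$, $Y$ and $S$ such that no edge joins $X$ to $Y$, $|X|,|Y|\le4n/5$, and $|S|=O(n^{2/3})$.*

**Corollary 8.** *Theorem 6 also holds for the dual graph of a well-shaped mesh of $N$ tetrahedra, with a $q$-bit key for each tetrahedron.*

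*Proof.* As observed in [6, Section 5.2], Lemma 7 applies to the inscribed balls with $\beta=2\rho$. Indeed, these balls have disjoint interiors, and each touches all four faces of its tetrahedron. After enlargement by the factor $2\rho$, a ball contains its tetrahedron and so meets the inscribed ball of every neighbour. Thus every induced subgraph of the dual has a partition as in Lemma 7.

In the proof of Lemma 2, each vertex of a call on $n$ vertices now receives $O(n^{2/3+1/4-1})=O(n^{-1/12})$. The sizes of the calls still decrease geometrically, so each vertex again receives $O(1)$ in total. Planarity is used nowhere else. ∎

## 5 Conclusions

Once the vertices are numbered as in Lemma 2, succinct and I/O-efficient traversal needs only difference-coded adjacency lists, the far lists and a sampled directory. In particular, no book embedding is required. The lack of one was the obstacle to a succinct mesh representation identified in [6, Section 5.5], and Corollary 8 avoids it for the dual graph. We have not tried to optimize the exponent $1/25$ or the constant in the $O(N)$ term.
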